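\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{cconj}[equation]{Center Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\RR}{\mathscr{R}}
\newcommand{\RL}{\mathscr{R}_\beta^\Lambda}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\veps}{\hat\varepsilon}

\title[Center conjecture in the multiplicity-free case]{A short proof of the center conjecture for multiplicity-free cyclotomic KLR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta$ be a sum of pairwise distinct simple roots. Hu and Lin proved that every central element of the cyclotomic KLR algebra $\RL$ comes from the center of the KLR algebra $\RR_\beta$. We give a short direct proof, in which the components $ze(\nu)$ of a central element $z$ are removed one at a time in lexicographic order. It uses only the basis theorem for $\RR_\beta$ and division by monic polynomials. It is valid over any commutative ring and yields an explicit basis of the center.
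\end{abstract}

\maketitle

\section*{Introduction}

The KLR algebras $\RR_\beta$ of Khovanov--Lauda (\cite{KL09,KL11}) and Rouquier (\cite{R08}) categorify one half of a quantum group, and their cyclotomic quotients $\RL$ categorify its integrable highest weight modules (\cite{KK12}). The center of $\RR_\beta$ is a ring of symmetric polynomials. The center conjecture predicts that it maps onto the center of $\RL$.

Statements of this kind were proved by Francis and Graham (\cite{FG06}) for Iwahori--Hecke algebras of type $A$, and by Brundan (\cite{B08}) for degenerate cyclotomic Hecke algebras. In symmetric finite type and characteristic zero, the center of $\RL$ is the cohomology ring of a quiver variety (\cite{SVV,W15}). Recently Hu, Mathas, Shi and Webster (\cite{HMSW}) used quiver varieties to prove the conjecture in affine type $A$, under a condition on the characteristic.

The result that concerns us is due to Hu and Lin (\cite{HL}): the conjecture holds for every symmetrizable Cartan matrix and every $\Lambda$ when $\beta$ is a sum of pairwise distinct simple roots. We know of no other proof in this generality. Their argument reduces the conjecture to the injectivity of maps between the cocenters at levels $\Lambda$ and $\Lambda+\Lambda_i$. It then computes these maps from the symmetrizing forms and bubbles of \cite{SVV}, and constructs monomial bases of the defining ideal and of the cocenter.

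In this paper we stay in the center and keep $\Lambda$ fixed. Let $z$ be central, and let $\nu$ be the lexicographically largest sequence with $ze(\nu)\neq0$. The ring $e(\nu)\RL e(\nu)$ is a polynomial ring modulo $n$ relations, and these factor as $c_1d_1,\dots,c_nd_n$. Commuting $z$ with crossings shows that every $c_t$ kills $ze(\nu)$, so $ze(\nu)$ is divisible by $d_1\cdots d_n$. This product comes from the center of $\RR_\beta$, and it kills $e(\mu)$ for all $\mu>\nu$. We subtract a multiple of it from $z$ and repeat. No trace form, cocenter or grading is involved.

Some ingredients have earlier sources. Lemma~\ref{lem:diag} is a special case of the results of \cite[\S3]{HL}. The integers $k_{\nu,t}$ of Definition~\ref{def:cd}, and the corresponding moves of a single strand, appear in the study of the cocenter in \cite[\S4]{HL}. Lemma~\ref{lem:ann} is an elementary case of a classical linkage formula for complete intersections (\cite{Wi69}). Both lemmas are proved here in full. Treating $\Lambda$ as an extra vertex is a device of Crawley-Boevey (\cite{CB01}), and the elimination follows the pattern of a lexicographic shelling. What we add are the central elements $d_1\cdots d_n$ and the argument that uses them.

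The paper is arranged as follows. Section~\ref{sec:prel} fixes notation and states the conjecture. Section~\ref{sec:diag} describes the rings $e(\nu)\RL e(\nu)$. Section~\ref{sec:center} completes the proof of the main result, Theorem~\ref{thm:main}. Section~\ref{sec:cocenter} is a supplement and is not used in that proof. There we deduce the cocenter basis of \cite{HL}, and we shorten the proof of their formula comparing the symmetrizing forms at levels $\Lambda$ and $\Lambda+\Lambda_i$ for arbitrary $\beta$.

\section{Preliminary}\label{sec:prel}

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with simple roots $\alpha_i$, simple coroots $\alpha_i^\vee$, fundamental weights $\Lambda_i$ and set of dominant integral weights $P^+$. Write $Q_n^+$ for the set of sums of $n$ simple roots. For $\beta\in Q_n^+$ put $I^\beta=\{\nu\in I^n\mid\alpha_{\nu_1}+\dots+\alpha_{\nu_n}=\beta\}$. The symmetric group $\SG_n=\langle s_1,\dots,s_{n-1}\rangle$ acts on $I^\beta$ by permuting places.

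Let $\kb$ be a nonzero commutative ring. We call a polynomial \emph{monic in $u$} if its leading coefficient with respect to $u$ is a unit of $\kb$. Fix $Q_{i,j}(u,v)\in\kb[u,v]$ such that $Q_{i,i}=0$, $Q_{i,j}(u,v)=Q_{j,i}(v,u)$, and $Q_{i,j}$ is monic in $u$ of degree $-a_{ij}$ for $i\neq j$. For $\Lambda\in P^+$, fix monic polynomials $a_i^\Lambda(u)\in\kb[u]$ of degree $\langle\alpha_i^\vee,\Lambda\rangle$. This includes the graded setting of \cite{HL}, where homogeneity forces $Q_{i,j}$ to be monic in our sense.

\begin{dfn}\label{def:KLR}
For $\beta\in Q_n^+$, the \emph{KLR algebra} $\RR_\beta$ is the $\kb$-algebra with generators $e(\nu)$ ($\nu\in I^\beta$), $x_1,\dots,x_n$ and $\tau_1,\dots,\tau_{n-1}$ and the following relations. The $e(\nu)$ are orthogonal idempotents with sum $1$, the $x_k$ commute with each other and with the $e(\nu)$, and
\begin{gather*}
\tau_le(\nu)=e(s_l\nu)\tau_l,\qquad \tau_k\tau_l=\tau_l\tau_k\ \ (|k-l|>1),\qquad
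\tau_l^2e(\nu)=Q_{\nu_l,\nu_{l+1}}(x_l,x_{l+1})e(\nu),\\
(\tau_lx_k-x_{s_l(k)}\tau_l)e(\nu)=\delta_{\nu_l,\nu_{l+1}}(\delta_{k,l+1}-\delta_{k,l})e(\nu),\\
(\tau_{l+1}\tau_l\tau_{l+1}-\tau_l\tau_{l+1}\tau_l)e(\nu)=\delta_{\nu_l,\nu_{l+2}}
\frac{Q_{\nu_l,\nu_{l+1}}(x_l,x_{l+1})-Q_{\nu_l,\nu_{l+1}}(x_{l+2},x_{l+1})}{x_l-x_{l+2}}e(\nu).
\end{gather*}
The \emph{cyclotomic KLR algebra} is $\RL=\RR_\beta/I_{\Lambda,\beta}$, where $I_{\Lambda,\beta}$ is the two-sided ideal generated by the elements $a^\Lambda_{\nu_1}(x_1)e(\nu)$, $\nu\in I^\beta$.
\end{dfn}

We use the same symbol for an element of $\RR_\beta$ and its image in $\RL$. For each $w\in\SG_n$, choose a reduced expression $s_{l_1}\cdots s_{l_r}$ and set $\tau_w=\tau_{l_1}\cdots\tau_{l_r}$. The basis theorem below is the only result quoted in the proof of Theorem~\ref{thm:main}.

\begin{prop}[{\cite{KL09}, \cite[Theorem 3.7]{R08}}]\label{prop:basis}
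The elements $\tau_wx_1^{m_1}\cdots x_n^{m_n}e(\nu)$, with $w\in\SG_n$, $m\in\mathbb N^n$ and $\nu\in I^\beta$, form a $\kb$-basis of $\RR_\beta$.
\end{prop}

An element of $\bigoplus_\nu\kb[x_1,\dots,x_n]e(\nu)$ is \emph{symmetric} if it is fixed when $\SG_n$ permutes the $x_k$ and the $e(\nu)$ simultaneously.

\begin{cconj}\label{conj}
The natural map $Z(\RR_\beta)\to Z(\RL)$ is surjective, and every element of $Z(\RL)$ is the image of a symmetric element.
\end{cconj}

\section{Diagonal bi-weight spaces of cyclotomic KLR algebras}\label{sec:diag}

In this section and the next we assume, after renaming the indices, that
\begin{equation}\label{eq:mf}
\beta=\alpha_1+\dots+\alpha_n\quad\text{with $\alpha_1,\dots,\alpha_n$ pairwise distinct.}
\end{equation}
Thus $I^\beta$ is the set of orderings of $1,\dots,n$, and the right-hand sides of the last two relations in Definition~\ref{def:KLR} vanish. In particular, $\tau_w$ does not depend on the reduced expression.

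Define $y_i\in\RR_\beta$ by $y_ie(\nu)=x_ke(\nu)$, where $k$ is the position of $i$ in $\nu$. The element $y_i$ is symmetric, and it is central because $\tau_lx_k=x_{s_l(k)}\tau_l$. Put
\[
S=\kb[y_1,\dots,y_n]\subset Z(\RR_\beta),\qquad q_{i,j}=Q_{i,j}(y_i,y_j)=q_{j,i},\qquad q_{i,0}=a_i^\Lambda(y_i)
\]
for $1\le i\neq j\le n$. We also set $\nu_0=0$ for every $\nu\in I^\beta$.

For $\mu,\nu\in I^\beta$, let $\tau_{\mu,\nu}=\tau_we(\nu)$, where $w$ is the unique permutation with $w\nu=\mu$. By Proposition~\ref{prop:basis}, $S$ is a polynomial ring, and $e(\mu)\RR_\beta e(\nu)$ is a free $S$-module with basis $\tau_{\mu,\nu}$. Moreover
\begin{equation}\label{eq:square}
\tau_{\nu,\mu}\tau_{\mu,\nu}=\prod_{\{i,j\}}q_{i,j}\,e(\nu),
\end{equation}
where $\{i,j\}$ runs over the pairs that occur in opposite orders in $\mu$ and $\nu$. Indeed, a reduced expression of $w$ exchanges each such pair once and exchanges no other pair. Use the reversed expression for $w^{-1}$, and cancel from the middle by the relation $\tau_l^2e(\eta)=q_{\eta_l,\eta_{l+1}}e(\eta)$.

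\begin{lem}\label{lem:diag}
For $\nu\in I^\beta$ and $1\le t\le n$, put $g_{\nu,t}=\prod_{0\le p<t}q_{\nu_t,\nu_p}$. Then $f\mapsto fe(\nu)$ induces an isomorphism
\[
S/(g_{\nu,1},\dots,g_{\nu,n})\cong e(\nu)\RL e(\nu).
\]
\end{lem}

\begin{proof}
The ideal $I_{\Lambda,\beta}$ is generated by the elements $q_{\mu_1,0}e(\mu)$. Hence $e(\nu)I_{\Lambda,\beta}e(\nu)$ is generated over $S$ by the elements $q_{\mu_1,0}\tau_{\nu,\mu}\tau_{\mu,\nu}$, $\mu\in I^\beta$. If $\mu_1=\nu_t$, then each pair $\{\nu_t,\nu_p\}$ with $1\le p<t$ occurs in opposite orders in $\mu$ and $\nu$. By \eqref{eq:square}, the generator attached to $\mu$ is therefore a multiple of $g_{\nu,t}e(\nu)$. It equals $g_{\nu,t}e(\nu)$ when $\mu$ is obtained from $\nu$ by moving $\nu_t$ to the front.
\end{proof}

Each factor of $g_{\nu,t}$ lies in $\kb[y_{\nu_1},\dots,y_{\nu_t}]$ and is monic in $y_{\nu_t}$. In rings of this shape, annihilators are easy to compute.

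\begin{lem}\label{lem:ann}
For $1\le t\le n$, let $c_t,d_t\in\kb[u_1,\dots,u_t]$ be monic in $u_t$, and put $A=\kb[u_1,\dots,u_n]/(c_1d_1,\dots,c_nd_n)$. Then $\{f\in A\mid c_1f=\dots=c_nf=0\}$ is a free $\kb$-module with basis
\[
\{\,d_1\cdots d_n\,u_1^{m_1}\cdots u_n^{m_n}\mid 0\le m_t<\deg_{u_t}c_t\text{ for all }t\,\}.
\]
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $A=B[u_n]/(c_nd_n)$, where $B$ is the corresponding ring in $n-1$ variables. Being monic, $c_n$ and $d_n$ are not zero divisors in $B[u_n]$. So the annihilator of $c_n$ in $A$ is $d_nA$, and $d_nA\cong B[u_n]/(c_n)$. This is a free $B$-module with basis $d_nu_n^m$, $0\le m<\deg_{u_n}c_n$. An element $\sum_mb_md_nu_n^m$ of it is killed by $c_1,\dots,c_{n-1}\in B$ if and only if every coefficient $b_m\in B$ is. Now apply the induction hypothesis to the $b_m$.
\end{proof}

\section{A basis for the center and the Center Conjecture}\label{sec:center}

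We order $I^\beta$ lexicographically: $\mu>\nu$ if $\mu_s>\nu_s$ at the first position $s$ where they differ.

\begin{dfn}\label{def:cd}
For $\nu\in I^\beta$ and $1\le t\le n$, let $k_{\nu,t}$ be the largest $k$ with $0\le k<t$ and $\nu_k<\nu_t$. It exists because $\nu_0=0$. Factor $g_{\nu,t}=c_{\nu,t}d_{\nu,t}$, where
\[
c_{\nu,t}=\prod_{k_{\nu,t}\le p<t}q_{\nu_t,\nu_p},\qquad d_{\nu,t}=\prod_{0\le p<k_{\nu,t}}q_{\nu_t,\nu_p}.
\]
Put $d_\nu=d_{\nu,1}\cdots d_{\nu,n}\in S$ and
\[
M_\nu=\{m\in\mathbb N^n\mid m_t<\deg_{y_{\nu_t}}c_{\nu,t}\text{ for all }t\},\qquad y_\nu^m=y_{\nu_1}^{m_1}\cdots y_{\nu_n}^{m_n}.
\]
\end{dfn}

\begin{lem}\label{lem:key}
The following hold in $\RL$ for every $\nu\in I^\beta$.
\begin{enumerate}
\item We have $d_\nu e(\mu)=0$ for all $\mu>\nu$.
\item For each $t$, either $c_{\nu,t}e(\nu)=0$, or $c_{\nu,t}e(\nu)=\tau_{\nu,\mu}\tau_{\mu,\nu}$ for some $\mu>\nu$.
\end{enumerate}
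\end{lem}

\begin{proof}
(1) Let $s$ be the first position where $\mu$ and $\nu$ differ. Then $\mu_s=\nu_t$ for some $t>s$. Since $\nu_s<\mu_s=\nu_t$, we have $k_{\nu,t}\ge s$. Hence $g_{\mu,s}=\prod_{0\le p<s}q_{\nu_t,\nu_p}$ divides $d_{\nu,t}$, and $g_{\mu,s}e(\mu)=0$ by Lemma~\ref{lem:diag}.

(2) Put $k=k_{\nu,t}$. If $k=0$, then $c_{\nu,t}=g_{\nu,t}$, which kills $e(\nu)$. If $k\ge1$, move $\nu_t$ to position $k$, that is, let
\[
\mu=(\nu_1,\dots,\nu_{k-1},\nu_t,\nu_k,\dots,\nu_{t-1},\nu_{t+1},\dots,\nu_n).
\]
Then $\mu>\nu$ because $\nu_t>\nu_k$, and \eqref{eq:square} gives $\tau_{\nu,\mu}\tau_{\mu,\nu}=c_{\nu,t}e(\nu)$.
\end{proof}

We come to the main result.

\begin{thm}\label{thm:main}
Let $\beta$ be a sum of pairwise distinct simple roots, and let $\Lambda\in P^+$. Then the Center Conjecture~\ref{conj} holds for $\RL$. More precisely, the images of the symmetric elements
\[
d_\nu y_\nu^m\in Z(\RR_\beta)\qquad(\nu\in I^\beta,\ m\in M_\nu)
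\]
form a $\kb$-basis of $Z(\RL)$.
\end{thm}

\begin{proof}
Let $0\ne z\in Z(\RL)$, and let $\nu$ be the largest sequence with $ze(\nu)\neq0$. For $\mu>\nu$ we have
\[
z\,\tau_{\nu,\mu}\tau_{\mu,\nu}=\tau_{\nu,\mu}\,ze(\mu)\,\tau_{\mu,\nu}=0.
\]
So Lemma~\ref{lem:key}(2) shows that $ze(\nu)\in e(\nu)\RL e(\nu)$ is killed by $c_{\nu,1},\dots,c_{\nu,n}$. By Lemma~\ref{lem:diag}, and Lemma~\ref{lem:ann} with $u_t=y_{\nu_t}$, we get $ze(\nu)=fe(\nu)$ for some $\kb$-linear combination $f$ of the elements $d_\nu y_\nu^m$, $m\in M_\nu$. The element $z-f$ is central. It kills $e(\nu)$, and by Lemma~\ref{lem:key}(1) it kills $e(\mu)$ for all $\mu>\nu$. Replace $z$ by $z-f$ and repeat. As $I^\beta$ is finite and $\sum_\mu e(\mu)=1$, we reach $0$ after finitely many steps. Thus the given elements span $Z(\RL)$, which proves the conjecture.

For linear independence, suppose there is a nontrivial relation. Let $\nu$ be the largest sequence occurring in it, and multiply the relation by $e(\nu)$. By Lemma~\ref{lem:key}(1), only the terms $d_\nu y_\nu^me(\nu)$ remain. These are linearly independent by Lemmas~\ref{lem:diag} and~\ref{lem:ann}, a contradiction.
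\end{proof}

\begin{rem}
For example, let $n=2$ and $l_i=\langle\alpha_i^\vee,\Lambda\rangle$. Then $d_{(2,1)}=1$ and $d_{(1,2)}=a_2^\Lambda(y_2)$. The basis consists of the elements $y_1^ry_2^s$ with $r<l_1-a_{12}$ and $s<l_2$, together with the elements $a_2^\Lambda(y_2)y_1^ry_2^s$ with $r<l_1$ and $s<-a_{21}$.
\end{rem}

\section{Cocenters and distinguished central elements}\label{sec:cocenter}

This section recovers the results of \cite{HL} which led to the conjecture there, and which our proof has bypassed. As in \cite[\S2]{HL}, we now assume that $\kb$ is a field, the $Q_{i,j}$ are homogeneous, and $a_j^\Lambda(u)=u^{\langle\alpha_j^\vee,\Lambda\rangle}$.

By \cite[Proposition 3.10]{SVV}, $\RL$ has a symmetrizing form $t_{\Lambda,\beta}$. It makes the center dual to the cocenter $\RL/[\RL,\RL]$. Fix $i\in I$, and let $p:\RR_\beta^{\Lambda+\Lambda_i}\to\RL$ be the natural surjection. Let $\iota:\RL\to\RR_\beta^{\Lambda+\Lambda_i}$ be its dual with respect to the two symmetrizing forms, and let $\bar\iota$ be the induced map of cocenters.

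\begin{cor}[{\cite[\S4]{HL}}]
Assume \eqref{eq:mf}. Then $\bar\iota$ is injective, and the monomials $x_1^{m_1}\cdots x_n^{m_n}e(\nu)$, with $\nu\in I^\beta$ and $m\in M_\nu$, give a basis of $\RL/[\RL,\RL]$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $p$ is surjective on centers, so the dual map $\bar\iota$ is injective.

The cocenter is spanned by the images of the spaces $Se(\nu)$, since $e(\mu)\RL e(\nu)$ consists of commutators for $\mu\ne\nu$. Let $f\in S$. By Lemma~\ref{lem:key}(2), the element $fc_{\nu,t}e(\nu)$ is either zero or congruent modulo commutators to $f\tau_{\mu,\nu}\tau_{\nu,\mu}\in Se(\mu)$ for some $\mu>\nu$. Also, the $y_\nu^m$ with $m\in M_\nu$ span $S/(c_{\nu,1},\dots,c_{\nu,n})$. Downward induction on $\nu$ now shows that the given monomials span the cocenter. By Theorem~\ref{thm:main}, their number is $\dim Z(\RL)$, which is the dimension of the cocenter.
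\end{proof}

From now on $\beta\in Q_n^+$ is arbitrary. We recall the construction of $t_{\Lambda,\beta}$. Fix $j\in I$, and put $\ell=\langle\alpha_j^\vee,\Lambda-\beta\rangle$ and $R=\RL$. Let $e=\sum_{\nu\in I^\beta}e(\nu,j)$, and let $e'\in R$ be the sum of the $e(\nu)$ with $\nu_n=j$. Consider the $R$-bimodules
\[
M=e\RR^\Lambda_{\beta+\alpha_j}e,\qquad N=Re'\otimes_{\RR^\Lambda_{\beta-\alpha_j}}e'R.
\]
The rule $\mu_f(a\otimes b)=afb$ defines bimodule maps $\mu_{\tau_n}:N\to M$ and $\mu_{x_n^k}:N\to R$. We use the following facts from \cite{KK12} and \cite[Theorem 3.8, Proposition 3.10, Definition A.1, Proposition B.3]{SVV}, on which \cite[\S2]{HL} also relies.
\begin{enumerate}
\item[(a)] There is a bimodule map $\veps_j:M\to R$, defined as follows. If $\ell>0$, then $M=\mu_{\tau_n}(N)\oplus\bigoplus_{0\le k<\ell}Rx_{n+1}^ke$ with each $Rx_{n+1}^ke\cong R$, and $\veps_j$ takes the coefficient of $x_{n+1}^{\ell-1}e$. If $\ell\le0$, then
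\[
(\mu_{\tau_n},\mu_1,\mu_{x_n},\dots,\mu_{x_n^{-\ell-1}}):N\to M\oplus R^{\oplus(-\ell)}
\]
is bijective. Let $\tilde a$ be the preimage of $(a,0,\dots,0)$, and let $\tilde\pi_0,\dots,\tilde\pi_{-\ell-1}$ be the preimages of the unit vectors of $R^{\oplus(-\ell)}$. Then $\veps_j(a)=\mu_{x_n^{-\ell}}(\tilde a)$.
\item[(b)] There are elements $B^k\in Z(\RR_\beta)$, $k\in\mathbb Z$, which depend on $j$ and $\beta$ but not on $\Lambda$. They satisfy $B^0=1$ and $B^k=0$ for $k<0$, and in $R$ we have
\[
\veps_j(x_{n+1}^ke)=B^{k-\ell+1}\quad(k\ge0),\qquad \mu_{x_n^{-\ell}}(\tilde\pi_k)=-B^{-\ell-k}\quad(0\le k<-\ell).
\]
\item[(c)] The form $t_{\Lambda,\beta}$ vanishes on $e(\mu)Re(\nu)$ for $\mu\ne\nu$. On $e(\nu)Re(\nu)$ it equals $\veps_{\nu_1}\circ\dots\circ\veps_{\nu_n}$ times a nonzero scalar that does not depend on $\Lambda$.
\end{enumerate}

Put $z(i,\beta)=\sum_{\nu\in I^\beta}\bigl(\prod_{k:\,\nu_k=i}x_k\bigr)e(\nu)\in Z(\RR_\beta)$. The next theorem is proved in \cite{HL} by following a general element of $M$ through several cases according to the value of $\ell$. We check it on bimodule generators instead.

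\begin{thm}[{\cite[\S2]{HL}}]
For all $a\in\RR_\beta^{\Lambda+\Lambda_i}$ we have
\[
t_{\Lambda+\Lambda_i,\beta}(a\,z(i,\beta))=t_{\Lambda,\beta}(p(a)).
\]
Hence $\iota(p(a))=a\,z(i,\beta)$, and the annihilator of $z(i,\beta)$ in $\RR_\beta^{\Lambda+\Lambda_i}$ is $\ker p$.
\end{thm}

\begin{proof}
If $\ell\le0$, then $\widetilde{e\tau_ne}=e'\otimes e'-\sum_{0\le k<-\ell}x_n^ke'\tilde\pi_k$, as one sees by applying the bijection in (a). So (b) gives
\begin{equation}\label{eq:curl}
\veps_j(e\tau_ne)=\sum_{k\ge0}x_n^ke'B^{-\ell-k}.
\end{equation}
This also holds for $\ell>0$, where both sides vanish.

Let $\veps'_j$ be the map $\veps_j$ for the weight $\Lambda+\Lambda_i$, for which $\ell$ is replaced by $\ell+\delta_{ij}$. We claim that
\begin{equation}\label{eq:step}
p\bigl(\veps'_j(a\,x_{n+1}^{\delta_{ij}})\bigr)=\veps_j(a)\qquad\text{for all }a\in e\RR_{\beta+\alpha_j}e.
\end{equation}
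Both sides are $\RR_\beta$-bimodule maps, because $x_{n+1}$ commutes with $\RR_\beta$. The bimodule $e\RR_{\beta+\alpha_j}e$ is generated by $e\tau_ne$ and the $x_{n+1}^ke$. This follows from Proposition~\ref{prop:basis}, the decomposition $\SG_{n+1}=\SG_n\sqcup\SG_ns_n\SG_n$, and the relation $e\tau_ne\,x_{n+1}=x_n\,e\tau_ne+e'e$.

For $a=x_{n+1}^ke$, both sides of \eqref{eq:step} equal $B^{k-\ell+1}$. For $a=e\tau_ne$ and $j\ne i$, both are given by \eqref{eq:curl}. For $a=e\tau_ne$ and $j=i$, the relation just quoted turns the left side into
\[
x_n\sum_{k\ge0}x_n^ke'B^{-\ell-1-k}+e'B^{-\ell}=\sum_{k\ge0}x_n^ke'B^{-\ell-k},
\]
which is the right side. This proves \eqref{eq:step}.

Since $z(i,\beta+\alpha_j)e=x_{n+1}^{\delta_{ij}}z(i,\beta)e$ and $\veps'_j$ is a bimodule map, the trace identity follows from (c) and \eqref{eq:step} by induction on $n$. The last two assertions follow because both forms are nondegenerate.
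\end{proof}

\end{document}
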